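# The Uncertainty Principle with Quantum Memory: The Optimal Constant for Two Outcomes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the best constant in the entropic uncertainty relation with quantum memory for every pair of two-outcome projective measurements, and in particular for a qubit. The constant is the value of a convex problem over functions on an interval, and depends only on the norm of the anticommutator of the two observables. Unless the observables anticommute or share an eigenvector, it strictly exceeds the constant of Berta, Christandl, Colbeck, Renes and Renner, and no finite-dimensional memories attain it.

## 1 Introduction

Two observers cannot both predict incompatible measurements on a quantum system, even if they hold memories entangled with it. Berta et al. (2010) gave this principle its standard entropic form. If $X$ and $Z$ are measurements on a system $A$, and $B$ and $C$ are the memories, then

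$$H(X|B)+H(Z|C)\ \ge\ q, \tag{1}$$

where $q$ is the constant of Maassen and Uffink (1988). This constant is optimal for mutually unbiased bases. The best constant for other measurements has remained unknown even for a qubit.

Without memory, the qubit problem was solved long ago (Sánchez-Ruiz, 1998; Ghirardi et al., 2003). With memory, the minimization runs over systems of unbounded dimension. Coles and Piani (2014) improve (1) for almost all pairs of bases in dimension three or more, but note that for a qubit their constant equals $q$. To our knowledge, no larger state-independent constant has been proved in this case. We find the optimal one.

**Representation.** Let $X$ and $Z$ be observables with outcomes $\pm1$, on a space of any finite dimension, and let $c=\frac12\|XZ+ZX\|$. Then $q=\log\frac{2}{1+c}$. We show that the best constant in (1) is

$$U(c)=\log 2+\min_{\xi}\int_1^\infty\log\big(\cosh u_\xi(z)-c\sinh u_\xi(z)\big)\,dz,
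\qquad u_\xi(z)=\int_0^1\frac{t\,\xi(t)}{z^2-t^2}\,dt, \tag{2}$$

where the minimum is over measurable $\xi\colon[0,1]\to[-1,1]$.

**The Size of the Memory.** Finite-dimensional memories correspond to step functions $\xi$. For $0<c<1$ the minimizer in (2) changes sign infinitely often. Thus, even for a single qubit, any given pair of memories is outperformed by a larger pair.

**Examples.** For qubit measurements whose Bloch axes form an angle of $45^\circ$, the bound (1) gives $0.228$ bits, while $U$ lies between $0.441$ and $0.467$ bits. For nearly identical measurements the ratio $U/q$ is unbounded. For nearly complementary measurements, $q$ falls short of $\log2$ by about $c$, whereas the true loss is about $\frac12c^2\log(1/c)$.

**Scope and Limitations.** We treat two projective measurements with two outcomes each, and tensor products of such pairs. The two entropies carry equal weights. We do not have an elementary expression for $U$, although §4 gives elementary bounds that are asymptotically sharp at both ends.

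## 2 Model

All Hilbert spaces are finite-dimensional and all logarithms are natural. We write $S$ for the von Neumann entropy, $H(A|B)=S(AB)-S(B)$ for the conditional entropy, and $h$ for the binary entropy function.

An *observable* is a Hermitian unitary. Given an observable $X$ on $A$ and a state $\rho_{ABC}$, the quantity $H(X|B)$ is the conditional entropy of

$$\sum_{x=\pm1}|x\rangle\langle x|\otimes\operatorname{tr}_{AC}\Big[\tfrac{1+xX}{2}\,\rho\Big],$$

and $H(Z|C)$ is defined in the same way. Throughout,

$$c=\tfrac12\|XZ+ZX\|,\qquad \alpha=\tfrac{1+c}{2},\qquad\beta=\tfrac{1-c}{2}.$$

The case $c=0$ is that of anticommuting observables, and $c=1$ holds exactly when $X$ and $Z$ share an eigenvector. For traceless qubit observables, $c$ is the absolute cosine of the angle between their Bloch axes.

We denote the objective in (2) by

$$\Phi(\xi)=\log2+\int_1^\infty\phi(u_\xi(z))\,dz,\qquad \phi(u)=\log(\alpha e^{-u}+\beta e^{u}).$$

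## 3 Representation

**Theorem 1.** *For any two observables $X$ and $Z$ on $A$,*

$$\inf\ \big[H(X|B)+H(Z|C)\big]=U(c),$$

*where the infimum is over all systems $B,C$ and all states $\rho_{ABC}$. If $A$ is a qubit and $X,Z$ are traceless, then $U(c)$ is also the largest constant such that, for all $\rho_{AB}$,*

$$H(X|B)+H(Z|B)\ge H(A|B)+U(c).$$

Our second result describes the optimum.

**Theorem 2.** *Let $0<c<1$. The minimizer in (2) is unique up to null sets. It takes the values $+1$ and $-1$ alternately, on an infinite sequence of intervals that accumulate only at $t=1$. Moreover, every state $\rho_{ABC}$ satisfies the strict inequality*

$$H(X|B)+H(Z|C)>U(c).$$

In particular, trivial memories are not optimal. So for every $0<c<1$, the optimal bound on $H(X)+H(Z)$ fails once memories are allowed.

The constant is additive over independent systems.

**Proposition 1.** *Let $X_k,Z_k$ be observables on $A_k$, with parameter $c_k$, for $k=1,\dots,n$. The infimum of $H(X_1\cdots X_n|B)+H(Z_1\cdots Z_n|C)$ over all states on $A_1\cdots A_nBC$ is $\sum_kU(c_k)$.*

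## 4 Bounds and Limiting Cases

We first compare $U$ with the constant in (1).

**Proposition 2.** *The function $U$ is concave and nonincreasing, with $U(0)=\log2$ and $U(1)=0$. Hence $U(c)\ge(1-c)\log2>\log\frac2{1+c}$ for $0<c<1$.*

A sharper estimate is available in closed form. Let

$$L(c)=\log2+\operatorname{artanh}\sqrt{\tfrac{2c}{1+c}}-\sqrt{2(1+c)}\,\operatorname{artanh}\sqrt c-\tfrac12\log(1-c^2).$$

**Proposition 3.** *For $0<c<1$,*

$$L(c)\ \le\ U(c)\ <\ 2h\Big(\tfrac{1-\sqrt\alpha}{2}\Big)\ \le\ L(c)+\tfrac{1-c}{1+c}.$$

*In particular, $U(c)=\frac{1-c}{4}\log\frac1{1-c}+O(1-c)$ as $c\to1$.*

By comparison, $q\sim(1-c)/2$ in this limit. The table gives some values for a qubit, in bits.

| Angle between axes | $q$ | Lower bound on $U$ | Upper bound on $U$ |
|---|---|---|---|
| $30^\circ$ | 0.100 | 0.238 | 0.249 |
| $45^\circ$ | 0.228 | 0.441 | 0.467 |
| $60^\circ$ | 0.415 | 0.658 | 0.710 |

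At the other end, a small misalignment of complementary measurements costs much less than (1) suggests.

**Proposition 4.** *For $0<c<1$,*

$$\frac{c^2}{2}\Big(\operatorname{arsinh}\frac1c-1\Big)\ \le\ \log2-U(c)\ \le\ \frac{c^2}{2(1-c^2)}\operatorname{arsinh}\frac1c+\frac{\pi c^2}{2}.$$

*In particular, $U(c)=\log2-\frac12c^2\log\frac1c+O(c^2)$ as $c\to0$.*

## 5 Related Literature

**Uncertainty Relations.** Relation (1) was conjectured by Renes and Boileau (2009) and proved by Berta et al. (2010). Tomamichel and Renner (2011) cover general measurements, and Coles et al. (2017) survey the field. The work closest to ours is that of Coles and Piani (2014). Xiao et al. (2016) refine it using further overlaps of the bases, and Adabi et al. (2016) add state-dependent terms. Tomamichel and Hänggi (2013) apply Jordan's lemma to two-outcome uncertainty relations, as we do. Schwonnek (2018) proves additivity of the optimal constant without memory. Whether quantum auxiliary systems admit dimension bounds is a general question studied by Beigi and Gohari (2014).

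**Gaussian Extremality.** Rotating two copies of an optimizer is a technique of Lieb (1990), Carlen (1991) and Geng and Nair (2014). Gaussian extremality for bosonic entropies was studied by Wolf et al. (2006) and De Palma and Trevisan (2021). Carlen and Lieb (2008) prove Brascamp–Lieb inequalities on Clifford algebras, and Berta et al. (2023) relate optimal uncertainty constants to such inequalities. The fermionic central limit theorem is due to Hudson (1973). We need an entropic version that is uniform in the dimension of the memory, which we prove in Lemma 5.

**Measures of Information.** The profile defined below is a family of monotone metrics in the sense of Petz (1996). Its connection with entropy uses the resolvent method of Lesniewski and Ruskai (1999). Lemma 3 rests on the classical Markov–Krein correspondence (Krein and Nudelman, 1977). For classical experiments, Pomatto et al. (2023) separate low from high cumulants by comparing an experiment with a diluted product of its copies. Our doubling makes a similar comparison, diluting amplitudes instead of probabilities.

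## 6 Proof Sketch

We outline the argument for a qubit. The full proofs are in the appendix.

**Step 1.** Write $X,Z=\sqrt\alpha P\pm\sqrt\beta Q$, with $P$ and $Q$ anticommuting. After a symmetrization, each of $P,Q,X,Z$ defines a binary experiment, whose signal is the state of the memory $B$.

**Step 2.** To each experiment we attach a function $\chi$, its profile. The Holevo information of the experiment is at least an explicit functional $\bar I(\chi)$. The gap is controlled by a fourth-order quantity.

**Step 3.** We treat $P$ and $Q$ as Majorana operators, take two copies of the state, and rotate them by $45^\circ$. This produces two new states whose average uncertainty is no larger than that of the original. So if the original state is nearly optimal, both new states are nearly optimal.

**Step 4.** In one of the new states every profile is unchanged, while the fourth-order quantity is halved. Iterating, we may replace each Holevo information by $\bar I(\chi)$, with an error that does not depend on the dimension.

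**Step 5.** Profiles correspond to finite unions of intervals in $[0,1]$. If $P$ and $Q$ correspond to $\Omega_1$ and $\Omega_2$, the limiting uncertainty is $\Phi(1_{\Omega_1}-1_{\Omega_2})$. Every pair of such sets can be realized, which yields (2). The first-order conditions for (2) exclude step functions, which yields Theorem 2.

## 7 Conclusions

For two-outcome measurements, the optimization over quantum memories reduces to a scalar convex problem. Two extensions remain open. With unequal weights, the symmetry exchanging $X$ and $Z$ is lost, and we expect a matrix-valued version of (2). With three or more outcomes, we know of no substitute for the Majorana rotation.

# Appendices

## A Preliminaries

We use four standard facts.

1. The relative entropy $D(\cdot\|\cdot)$ does not increase under quantum channels. Consequently, processing a memory cannot decrease a conditional entropy.
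2. For states $\rho,\rho'$ and $\lambda\in[0,1]$, $\ S(\lambda\rho+(1-\lambda)\rho')\le\lambda S(\rho)+(1-\lambda)S(\rho')+h(\lambda)$.
3. If $P,Q$ are anticommuting observables on a qubit $A$, then $H(P|B)+H(Q|B)\ge\log2+H(A|B)$ (Berta et al., 2010).
4. Any two observables split their space into an orthogonal sum of irreducible invariant subspaces of dimension one or two (Jordan's lemma).

We fix anticommuting qubit observables $P,Q$ and let $Y=iPQ$. An *axis* is an observable $G=aP+bQ$ with $a,b$ real and $a^2+b^2=1$. For a state $\rho_{AB}$ with $A$ a qubit, let

$$I_A(\rho)=\log2-H(A|B),\qquad I_G(\rho)=\log2-H(G|B).$$

Fact 3 then reads $I_A\ge I_P+I_Q$. We omit tensor signs between operators on different factors.

## B The Variational Problem

We have $\phi(0)=0$ and $|\phi'|\le1$. For $c<1$, $\phi'(u)=\tanh(u-u^*)$, where $u^*=\operatorname{artanh}c$. Also

$$|u_\xi(z)|\le\bar u(z):=-\tfrac12\log(1-z^{-2}),\qquad \int_1^\infty\bar u\,dz=\log2.$$

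Call $\xi$ *simple* if $\xi=1_{\Omega_1}-1_{\Omega_2}$, where each $\Omega_i\subseteq[0,1]$ is a finite union of intervals.

**Lemma 1.** *The minimum in (2) is attained, and equals the infimum of $\Phi$ over simple functions. For $0<c<1$ the minimizer is unique and has the form described in Theorem 2. In particular, it is not simple.*

*Proof.* The unit ball of $L^\infty[0,1]$ is weak-$*$ compact and metrizable, and $\Phi$ is weak-$*$ continuous on it by dominated convergence. Simple functions are weak-$*$ dense, since they can match the average of any $\xi$ on each interval of a fine partition. This proves the first claim.

Let $0<c<1$. The expansion of $u_\xi$ at infinity determines the odd moments of $\xi$, and hence $\xi$. As $\phi$ is strictly convex, the minimizer $\xi$ is unique. Define

$$\psi(t)=t\int_1^\infty\frac{\phi'(u_\xi(z))}{z^2-t^2}\,dz .$$

The derivative of $\Phi$ at $\xi$ in the direction $\xi'-\xi$ is $\int_0^1(\xi'-\xi)\psi\,dt$, and is nonnegative for every feasible $\xi'$. Thus $\xi=-\operatorname{sgn}\psi$ almost everywhere on $\{\psi\ne0\}$.

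The function $\psi$ is analytic on $(-1,1)$. If it vanished identically, then $\int_1^\infty\phi'(u_\xi)z^{-2k-2}dz=0$ for all $k\ge0$, and so $\phi'(u_\xi)\equiv0$ by the Weierstrass approximation theorem. This is false, since $\phi'(u_\xi(z))\to-c$ as $z\to\infty$. Hence the zeros of $\psi$ in $[0,1)$ are isolated, and $\xi$ is constant, equal to $\pm1$, between consecutive zeros.

Suppose $\xi=1$ on some interval $(t_0,1)$. Then $u_\xi(z)\to+\infty$ and $\phi'(u_\xi(z))\to1$ as $z\downarrow1$. Therefore $\psi(t)\to+\infty$ as $t\uparrow1$, contradicting $\xi=-\operatorname{sgn}\psi$. The case $\xi=-1$ is excluded in the same way. So $\xi$ changes sign infinitely often. ∎

*Proof of Proposition 2.* For fixed $\xi$, the objective in (2) is concave in $c\in[-1,1]$, and so is its minimum. The substitution $\xi\mapsto-\xi$ shows that the minimum is even in $c$. Hence it is nonincreasing on $[0,1]$. At $c=0$ we have $\phi\ge0$, so $U(0)=\log 2$. At $c=1$ we have $\phi(u)=-u$, so $U(1)=0$. Finally, $\log\frac2{1+c}$ is strictly convex and has the same values at the endpoints. ∎

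## C Binary Experiments

An *experiment* is a triple $e=(\sigma,\Delta,V)$, consisting of a state $\sigma$, a Hermitian operator $\Delta$ and an observable $V$, such that

$$-\sigma\le\Delta\le\sigma,\qquad V\sigma V=\sigma,\qquad V\Delta V=-\Delta.$$

We restrict to the support of $\sigma$, so that $\sigma$ is invertible. The two signal states $\sigma\pm\Delta$ are conjugate under $V$, and their Holevo information is $I(e)=S(\sigma)-S(\sigma+\Delta)$.

For $y\in(-1,1)$ let $p=\frac{1+y}2$ and $\bar p=\frac{1-y}2$. On operators, with the inner product $\langle T,T'\rangle=\operatorname{tr}T^*T'$, define the self-adjoint maps

$$\Sigma(T)=p\,\sigma T+\bar p\,T\sigma,\qquad\Lambda(T)=p\,\Delta T-\bar p\,T\Delta.$$

The *profile* of $e$ is

$$\chi(y)=\langle\Delta,\Sigma^{-1}\Delta\rangle.$$

Since $\sigma\pm\Delta\ge0$, we have $-\Sigma\le\Lambda\le\Sigma$. Thus $\Theta=\Sigma^{-1}\Lambda$ is a self-adjoint contraction for the inner product $\langle\cdot,\Sigma\,\cdot\rangle$, in which the identity operator $\mathbf 1$ is a unit vector. Let $\vartheta_y\in[-1,1]$ be a random variable whose law is the spectral measure of $\Theta$ at $\mathbf 1$.

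Conjugation by $V$ fixes $\mathbf 1$, commutes with $\Sigma$ and anticommutes with $\Lambda$, so $\vartheta_y$ is symmetric. The map $T\mapsto T^*$ takes $(\Sigma,\Lambda)$ at $y$ to $(\Sigma,-\Lambda)$ at $-y$, so $\vartheta_{-y}$ and $\vartheta_y$ have the same law.

Write $T=\Sigma^{-1}\Delta$. As $\Theta\mathbf 1=yT$, we obtain

$$\mathbb E\,\vartheta_y^2=y^2\chi(y),\qquad \operatorname{Var}(\vartheta_y^2)=y^2\langle N,\Sigma^{-1}N\rangle,\quad\text{where } N=\Lambda T-y\chi(y)\sigma. \tag{3}$$

Note that $\operatorname{tr}N=0$.

**Lemma 2.** *For $\theta\in[0,1]$,*

$$S(\sigma)-S(\sigma+\theta\Delta)=\int_0^1\mathbb E\big[-\log(1-\theta^2\vartheta_y^2)\big]\,\frac{dy}{2y^2}.$$

*Consequently,*

$$I(e)\ \ge\ \bar I(\chi):=-\int_0^1\log\big(1-y^2\chi(y)\big)\,\frac{dy}{2y^2}.$$

*Proof.* For $\theta<1$ let $\sigma_\pm=\sigma\pm\theta\Delta$. The derivative of the left side in $\theta$ is

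$$\operatorname{tr}\Delta\log\sigma_+=\tfrac12\operatorname{tr}\Delta(\log\sigma_+-\log\sigma_-),$$

where the equality follows by conjugating with $V$. Let $\ell$ be left multiplication by $\sigma_+$ and $r$ right multiplication by $\sigma_-$. These maps are positive definite and commute. They satisfy $(\ell-r)\mathbf 1=2\theta\Delta$ and $p\ell+\bar pr=\Sigma+\theta\Lambda$. From the identity

$$\log\ell-\log r=\tfrac12\int_{-1}^1(p\ell+\bar pr)^{-1}(\ell-r)\,dy,$$

applied to $\mathbf 1$, the derivative equals

$$\frac\theta2\int_{-1}^1\langle\Delta,(\Sigma+\theta\Lambda)^{-1}\Delta\rangle\,dy
=\frac\theta2\int_{-1}^1\mathbb E\,\frac{\vartheta_y^2}{1+\theta\vartheta_y}\,\frac{dy}{y^2}
=\int_0^1\mathbb E\,\frac{\theta\vartheta_y^2}{1-\theta^2\vartheta_y^2}\,\frac{dy}{y^2}.$$

Integrating in $\theta$ gives the formula, which extends to $\theta=1$ by monotone convergence. The inequality follows from Jensen's inequality and (3). ∎

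**Lemma 3.** *Every profile satisfies $0\le\chi\le1$. For every experiment there is a finite union of intervals $\Omega\subseteq[0,1]$ such that*

$$1-y^2\chi(y)=\exp\big(-2u_{1_\Omega}(1/y)\big)\qquad(0<y<1). \tag{4}$$

*Conversely, every such $\Omega$ arises from some experiment.*

*Proof.* Work in an eigenbasis of $\sigma$, with eigenvalues $\sigma_i$, and let $t_{ij}=\frac{\sigma_i-\sigma_j}{\sigma_i+\sigma_j}$. Pairing the terms $(i,j)$ and $(j,i)$,

$$\chi(y)=\sum_{i,j}\frac{|\Delta_{ij}|^2}{p\sigma_i+\bar p\sigma_j}=\sum_{i,j}\frac{2|\Delta_{ij}|^2}{(\sigma_i+\sigma_j)(1-y^2t_{ij}^2)}.$$

So $\chi$ is nondecreasing on $[0,1)$. By (3), $y^2\chi(y)\le1$, and letting $y\uparrow1$ gives $\chi\le1$.

With $\zeta=y^{-2}$ we can write

$$1-y^2\chi(y)=M(\zeta):=1-\sum_{k=1}^n\frac{w_k}{\zeta-a_k^2},\qquad w_k>0,\quad0\le a_1<\dots<a_n<1.$$

The function $M$ has one zero $b_k^2$ between each pair of consecutive poles. It has one more zero $b_n^2>a_n^2$, and $b_n\le1$ because $M\ge0$ on $(1,\infty)$. Hence

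$$M(\zeta)=\prod_k\frac{\zeta-b_k^2}{\zeta-a_k^2},$$

which is (4) with $\Omega=\bigcup_k(a_k,b_k)$.

Conversely, let $0\le a_1<b_1<\dots<a_n<b_n\le1$. The partial fraction expansion of this product has $w_k>0$, and the numbers $\lambda_k=w_k/(1-a_k^2)$ sum to $1-M(1)\le1$. The experiment

$$\sigma=\tfrac12\begin{pmatrix}1+a&0\\0&1-a\end{pmatrix},\qquad
\Delta=\tfrac{\sqrt{1-a^2}}2\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
V=\begin{pmatrix}1&0\\0&-1\end{pmatrix}$$

has profile $(1-a^2)/(1-y^2a^2)$. Take the direct sum of these experiments, with $a=a_k$ and weights $\lambda_k$, and put the remaining weight on an experiment with $\Delta=0$. The result has the required profile. ∎

Call a state $\rho_{AB}$, with $A$ a qubit, *even* if it commutes with $YV$ for a given observable $V$ on $B$. Each axis $G$ then defines an experiment

$$e_G(\rho)=(\rho_B,\Delta_G,V),\qquad \Delta_G=\operatorname{tr}_A[G\rho],$$

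and $I_G(\rho)=I(e_G(\rho))$.

**Lemma 4.** *Let $e_i=(\sigma_i,\Delta_i,V_i)$, $i=1,2$, be experiments on $B_i$ with profiles $\chi_i$. Then*

$$\rho=\tfrac12(\sigma_1+P\Delta_1)(\sigma_2+QV_1\Delta_2)$$

*is an even state on $AB_1B_2$, with $V=V_1V_2$, and $I_A(\rho)=I(e_1)+I(e_2)$. For $G=aP+bQ$,*

$$e_G(\rho)=\big(\sigma_1\otimes\sigma_2,\ \ a\,\Delta_1\otimes\sigma_2+b\,\sigma_1V_1\otimes\Delta_2,\ \ V_1\otimes V_2\big), \tag{5}$$

*and this experiment has profile $a^2\chi_1+b^2\chi_2$.*

*Proof.* The observable $QV_1$ commutes with $\sigma_1+P\Delta_1$. Conjugating by $V_2$ on its $-1$ eigenspace turns $\rho$ into $\frac12(\sigma_1+P\Delta_1)\otimes(\sigma_2+\Delta_2)$. So $\rho$ is a state, with entropy $\log2+S(\sigma_1+\Delta_1)+S(\sigma_2+\Delta_2)$.

Both factors of $\rho$ commute with $YV_1V_2$. Expanding the product gives (5), and with it the value of $I_A$. For the experiment (5), substitution shows that

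$$T=a\,T_1\otimes\mathbf 1+b\,V_1\otimes T_2. \tag{6}$$

The cross terms in $\langle\Delta,T\rangle$ vanish, because $\operatorname{tr}\Delta_1V_1=\operatorname{tr}\Delta_2=0$. ∎

The *double* $e^+$ of $e$ is the experiment (5) with $e_1=e_2=e$ and $a=b=1/\sqrt2$. It has the same profile as $e$. Let $e^{(k)}$ be the result of doubling $k$ times.

**Lemma 5.** *There are universal constants $\delta_k\to0$ such that every experiment $e$ with profile $\chi$ satisfies*

$$\bar I(\chi)\le I(e^{(k)})\le\bar I(\chi)+\delta_k.$$

*Proof.* The first inequality is Lemma 2. For the second, we show that doubling halves $\operatorname{Var}(\vartheta_y^2)$.

By (5) and (6), $2\Lambda^+T^+$ is a sum of four terms. The two diagonal terms are $\Lambda T\otimes\sigma$ and $\sigma\otimes\Lambda T$. Since $V$ commutes with $\sigma$ and anticommutes with $\Delta$ and $T$, the two cross terms are

$$p\,\Delta V\otimes\sigma T-\bar p\,V\Delta\otimes T\sigma=\Delta V\otimes\Delta,\qquad
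(p\,\sigma VT-\bar p\,T\sigma V)\otimes\Delta=-\Delta V\otimes\Delta.$$

They cancel, and so $N^+=\frac12(N\otimes\sigma+\sigma\otimes N)$. Moreover,

$$(\Sigma^+)^{-1}N^+=\tfrac12\big(\Sigma^{-1}N\otimes\mathbf 1+\mathbf 1\otimes\Sigma^{-1}N\big).$$

Using $\operatorname{tr}N=0$ we get $\langle N^+,(\Sigma^+)^{-1}N^+\rangle=\frac12\langle N,\Sigma^{-1}N\rangle$. By (3), the variance is halved.

For $e$ itself, $\operatorname{Var}(\vartheta_y^2)\le\mathbb E\,\vartheta_y^2\le y^2$. So for $e^{(k)}$ the variance is at most $2^{-k}y^2$.

Fix $\theta<1$. On $[0,1]$, the second derivative of $x\mapsto-\log(1-\theta^2x)$ is at most $(1-\theta^2)^{-2}$. Writing $e^{(k)}=(\sigma,\Delta,V)$, Lemma 2 and Taylor's theorem give

$$S(\sigma)-S(\sigma+\theta\Delta)\le\bar I(\chi)+\frac{2^{-k}}{4(1-\theta^2)^2}.$$

The state $\sigma+\theta\Delta$ is a mixture of $\sigma\pm\Delta$ with weights $\frac{1\pm\theta}2$. By Fact 2, $S(\sigma+\theta\Delta)\le S(\sigma+\Delta)+h(\frac{1-\theta}2)$. We may therefore take

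$$\delta_k=\inf_{0<\theta<1}\Big[\frac{2^{-k}}{4(1-\theta^2)^2}+h\Big(\frac{1-\theta}2\Big)\Big].\qquad∎$$

## D Proofs of Theorems 1 and 2

### D.1 Rotating Two Copies

**Lemma 6.** *For every even state $\rho$ there are states $\rho^+$ and $\rho^-$, each on a qubit and a memory, with $\rho^+$ even, such that for every axis $G$:*

1. $e_G(\rho^+)=e_G(\rho)^+$;
2. $I_A(\rho^+)+I_A(\rho^-)=2I_A(\rho)$;
3. $I_G(\rho^+)+I_G(\rho^-)\ge2I_G(\rho)$.

*Proof.* Write $\rho=\frac12(\sigma+P\Delta_P+Q\Delta_Q+Y\tau)$. Take two copies, indicated by subscripts, and let

$$\Gamma=Y_1V_1,\qquad W=\tfrac{1+\Gamma}2+\tfrac{1-\Gamma}2\,Y_2.$$

The operator $W$ is a Hermitian unitary. Since $\Gamma$ commutes with $\rho_1$,

$$\tilde\rho:=W(\rho\otimes\rho)W=\tfrac12\,\rho_1\big(\sigma_2+Y_2\tau_2+\Gamma(P_2\Delta_{P,2}+Q_2\Delta_{Q,2})\big).$$

This state has entropy $2S(\rho)$ and commutes with $Y_1Y_2V_1V_2$.

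For an axis $G$, put $G'=G_1$ and $G''=Y_1G_2$. Let $G_\perp$ be an axis that anticommutes with $G$. The four observables $G',G_\perp',G'',G_\perp''$ anticommute pairwise, and their sixteen monomials form an orthogonal basis of the operators on $A_1A_2$.

For the algebra $\mathcal N$ generated by any subset of these four observables, let $\mathsf E_{\mathcal N}$ be the map that deletes the monomials outside $\mathcal N$ and acts as the identity on $B_1B_2$. It is a trace-preserving conditional expectation, and hence a channel.

Let $\mathcal G=\langle G',G''\rangle$. In the expression for $\tilde\rho$ we may replace $(P,Q)$ by $(G,G_\perp)$. Deleting monomials then gives

$$\mathsf E_{\mathcal G}\tilde\rho=\tfrac14(\sigma_1+G'\Delta_{G,1})(\sigma_2+G''V_1\Delta_{G,2})=W(\rho_G\otimes\rho_G)W, \tag{7}$$

where $\rho_G=\frac12(\sigma+G\Delta_G)$ is the state after measuring $G$.

Now let $O=\exp\big(\frac\pi8(P'P''+Q'Q'')\big)$. This unitary commutes with $Y_1Y_2$ and satisfies, for every axis $G$,

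$$O^*G'O=\frac{G'+G''}{\sqrt2},\qquad O^*G''O=\frac{G''-G'}{\sqrt2}.$$

In particular, conjugation by $O$ preserves $\mathcal G$ and commutes with $\mathsf E_{\mathcal G}$.

Put $\omega=O\tilde\rho\,O^*$. Define $\rho^+=\operatorname{tr}_{A_2}\omega$, with qubit $A_1$ and memory $B_1B_2$. Define $\rho^-=\omega$, with qubit $A_2$ and memory $A_1B_1B_2$. The state $\rho^+$ is even, with observable $V_1V_2$.

By (7), $\omega_{B_1B_2}=\sigma\otimes\sigma$ and

$$\operatorname{tr}_{A_1A_2}[G'\omega]=\tfrac1{\sqrt2}\big(\Delta_G\otimes\sigma+\sigma V\otimes\Delta_G\big).$$

This is the first claim. The second is the chain rule for $H(A_1A_2|B_1B_2)_\omega=2H(A|B)_\rho$.

For the third, write $s(\mathcal N)=S(\mathsf E_{\mathcal N}\omega)$, and let

$$\mathcal A=\langle G',G'_\perp\rangle,\qquad \mathcal M=\langle G',G_\perp',G''\rangle.$$

Here $\mathcal A$ is the algebra of all operators on $A_1$, and $\mathsf E_{\mathcal M}$ measures $G$ on $A_2$. Therefore

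$$I_G(\rho^+)=s(\mathbb C)-s(\langle G'\rangle),\qquad I_G(\rho^-)=s(\mathcal A)-s(\mathcal M),\qquad 2I_G(\rho)=s(\mathbb C)-s(\mathcal G),$$

where the last identity follows from (7).

For nested algebras $\mathcal N'\subseteq\mathcal N$ we have $D(\mathsf E_{\mathcal N}\omega\|\mathsf E_{\mathcal N'}\omega)=s(\mathcal N')-s(\mathcal N)$. Also $\mathsf E_{\mathcal G}\mathsf E_{\mathcal M}=\mathsf E_{\mathcal G}$ and $\mathsf E_{\mathcal G}\mathsf E_{\mathcal A}=\mathsf E_{\langle G'\rangle}$. Applying Fact 1 with the channel $\mathsf E_{\mathcal G}$ gives

$$s(\mathcal A)-s(\mathcal M)\ge s(\langle G'\rangle)-s(\mathcal G),$$

which is the third claim. ∎

### D.2 The Case of a Qubit

Let $X,Z$ be traceless qubit observables with $c<1$. After changing the sign of $Z$ if necessary, we can choose $P,Q$ so that

$$X=\sqrt\alpha P+\sqrt\beta Q,\qquad Z=\sqrt\alpha P-\sqrt\beta Q.$$

Define

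$$F(\rho_{AB})=H(X|B)+H(Z|B)-H(A|B)=\log2+I_A-I_X-I_Z.$$

If $\rho_{ABC}$ is pure, then $S(C)=S(AB)$. In addition $S(ZC)=S(ZB)$, because $BC$ is pure given the outcome of $Z$. Hence $H(X|B)+H(Z|C)=F(\rho_{AB})$. For a mixed state, adding a purifying system to $C$ shows that $H(X|B)+H(Z|C)\ge F(\rho_{AB})$.

So the two forms in Theorem 1 have the same optimal constant $F^*=\inf F\ge0$, and if the tripartite infimum is attained then so is $F^*$.

**Lemma 7.** *$F^*=U(c)$. If $c>0$, no state attains $F^*$.*

*Proof.* Let $\chi_1,\chi_2$ be profiles, with sets $\Omega_1,\Omega_2$ as in (4). Write $u_i=u_{1_{\Omega_i}}$ and $\xi=1_{\Omega_1}-1_{\Omega_2}$. Substituting $z=1/y$,

$$\begin{aligned}
\log2+\bar I(\chi_1)+\bar I(\chi_2)-2\bar I(\alpha\chi_1+\beta\chi_2)
&=\log2+\int_1^\infty\big[u_1+u_2+\log(\alpha e^{-2u_1}+\beta e^{-2u_2})\big]dz\\
&=\Phi(\xi).
\end{aligned} \tag{8}$$

*Upper bound.* Given a simple $\xi$, choose experiments $e_1,e_2$ for $\Omega_1,\Omega_2$ by Lemma 3. Apply Lemma 4 to $e_1^{(k)}$ and $e_2^{(k)}$. For the resulting state, Lemma 5 gives

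$$I_A\le\bar I(\chi_1)+\bar I(\chi_2)+2\delta_k,$$

and Lemma 2 gives $I_X,I_Z\ge\bar I(\alpha\chi_1+\beta\chi_2)$. By (8), $F^*\le\Phi(\xi)+2\delta_k$. Letting $k\to\infty$ and using Lemma 1, we get $F^*\le U(c)$.

*Lower bound.* Let $\rho_0$ be any state. Enlarge its memory by a classical register, and set

$$\rho=\tfrac14\sum_{g\in\{1,P,Q,Y\}}g\rho_0g\otimes|g\rangle\langle g|.$$

Conjugation by each $g$ permutes $X$ and $Z$ up to signs. Conditional entropies average over the register, so $F(\rho)=F(\rho_0)$.

Let $V_g$ be the observable on the register that multiplies labels by $g$, ignoring phases. Then $\rho$ commutes with each $gV_g$. In particular, $\rho$ is even, with $V=V_Y$.

Let $\chi_1,\chi_2$ be the profiles of $e_P(\rho)$ and $e_Q(\rho)$, and let $\xi$ be the corresponding simple function. The observable $V_P$ commutes with $\rho_B$ and $\Delta_P$, and anticommutes with $\Delta_Q$. Therefore $\langle\Delta_P,\Sigma^{-1}\Delta_Q\rangle=0$, and both $e_X(\rho)$ and $e_Z(\rho)$ have profile $\alpha\chi_1+\beta\chi_2$.

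By Lemma 6, $F(\rho^+)+F(\rho^-)\le2F(\rho)$. Since $F(\rho^-)\ge F^*$,

$$F(\rho^+)-F^*\le2\big(F(\rho)-F^*\big).$$

Let $\rho^{(k)}$ be obtained by applying $\rho\mapsto\rho^+$ a total of $k$ times. Then

$$F(\rho^{(k)})\le F^*+2^k\big(F(\rho_0)-F^*\big),\qquad e_G(\rho^{(k)})=e_G(\rho)^{(k)}\ \text{ for every axis }G.$$

On the other hand, Fact 3, Lemma 5 and (8) give

$$F(\rho^{(k)})\ge\log2+\big(I_P+I_Q-I_X-I_Z\big)(\rho^{(k)})\ge\Phi(\xi)-2\delta_k.$$

Combining the two, for every $k$,

$$U(c)\le\Phi(\xi)\le F^*+2^k\big(F(\rho_0)-F^*\big)+2\delta_k. \tag{9}$$

The constants $\delta_k$ do not depend on $\rho_0$. Taking the infimum over $\rho_0$ and then letting $k\to\infty$ yields $U(c)\le F^*$.

Finally, suppose $F(\rho_0)=F^*$. Letting $k\to\infty$ in (9) shows that the simple function $\xi$ minimizes $\Phi$. For $c>0$ this contradicts Lemma 1. ∎

### D.3 The General Case

Decompose $A$ by Fact 4. On the $j$th block, $\frac12(XZ+ZX)$ is a scalar of modulus $c_j$, and $c=\max_jc_j$. On a one-dimensional block, $c_j=1$ and both entropies vanish, in agreement with $U(1)=0$. On a two-dimensional block, $X$ and $Z$ are traceless and $c_j<1$, so Lemma 7 applies.

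Measuring the block label commutes with $X$ and $Z$, and giving the label to both observers cannot increase their uncertainty. Let $\pi_j$ be the probability of block $j$, and $\rho_j$ the conditional state. By Lemma 7 and Proposition 2,

$$H(X|B)+H(Z|C)\ \ge\ \sum_j\pi_j\big[H(X|B)+H(Z|C)\big]_{\rho_j}\ \ge\ \sum_j\pi_jU(c_j)\ \ge\ U(c).$$

States supported on a block with $c_j=c$ approach this bound. Together with §D.2, this proves Theorem 1.

Now let $0<c<1$, and suppose some state attains $U(c)$. Then every block with $\pi_j>0$ has $U(c_j)=U(c)$, and $\rho_j$ attains this value. By Lemma 1, $U(c)<\Phi(0)=\log2=U(0)$, so $0<c_j<1$. This contradicts Lemma 7. The remaining statements of Theorem 2 are in Lemma 1. ∎

## E Proofs of the Remaining Propositions

*Proof of Proposition 1.* By the chain rule and Fact 1, the sum of the two entropies equals

$$\sum_k\big[H(X_k|BX_{<k})+H(Z_k|CZ_{>k})\big]\ \ge\ \sum_k\big[H(X_k|BA_{<k})+H(Z_k|CA_{>k})\big].$$

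By Theorem 1, the $k$th term on the right is at least $U(c_k)$. Products of nearly optimal states give the reverse inequality. ∎

*Proof of Proposition 3.* We have $\phi(u)=\log\cosh(u-u^*)+\frac12\log(1-c^2)$. Since $u_\xi\le\bar u$, it follows that $\phi(u_\xi)\ge\phi(\min\{\bar u,u^*\})$.

The equation $\bar u(z_0)=u^*$ is solved by $z_0=1/y_0$, where $y_0=\sqrt{2c/(1+c)}$. We use the identities

$$\phi(\bar u(z))=\log(1-\alpha z^{-2})-\tfrac12\log(1-z^{-2}),$$

$$-\int_{z_0}^\infty\log\Big(1-\frac{s^2}{z^2}\Big)dz=z_0\log\Big(1-\frac{s^2}{z_0^2}\Big)+2s\operatorname{artanh}\frac s{z_0}.$$

They give

$$\log2+\int_1^\infty\phi(\min\{\bar u,u^*\})\,dz=L(c),\qquad \Phi(1)=2h\Big(\frac{1-\sqrt\alpha}2\Big).$$

By Lemma 1, the constant function $1$ is not a minimizer. So $L(c)\le U(c)<\Phi(1)$. Finally,

$$\Phi(1)-L(c)=\int_1^{z_0}\log\cosh(\bar u-u^*)\,dz\le\int_1^{z_0}(\bar u-u^*)\,dz=\log\frac2{1+y_0}\le1-y_0^2=\frac{1-c}{1+c}.\qquad∎$$

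*Proof of Proposition 4.* Substitute $z=\coth v$ and $t=\tanh s$, and regard $\xi$ as a function of $s$. Then $|dz|=dv/\sinh^2v$ and $u_\xi=\int_0^\infty g(v,s)\,\xi(s)\,ds$, where

$$g(v,s)=\frac{\sinh^2v\,\tanh s}{\cosh(v-s)\cosh(v+s)}=\tanh s-\frac{\tanh(s+v)+\tanh(s-v)}2.$$

Define $K$ by $\sinh(\pi K/2)=1/c$, so that $\pi K/2=\operatorname{arsinh}(1/c)$. We use the standard integrals

$$\int_0^\infty\frac{\cos Kv\,dv}{\cosh(v-s)\cosh(v+s)}=\frac{\pi c\sin Ks}{\sinh2s},\qquad\int_{-\infty}^\infty\frac{\cos Ks}{\cosh^2s}\,ds=\pi Kc.$$

For the lower bound on $\log 2-U(c)$, take $\xi=\frac2\pi\sin Ks$. Integration by parts and the second integral give $u_\xi=c(1-\cos Kv)$. Since $\phi'(0)=-c$ and $\phi''\le1$,

$$-\phi(u_\xi)\ge cu_\xi-\tfrac12u_\xi^2=\tfrac{c^2}2\sin^2Kv.$$

Using $\int_0^\infty(v^{-2}-\sinh^{-2}v)\,dv=1$, we obtain

$$\log2-U(c)\ge\frac{c^2}2\int_0^\infty\frac{\sin^2Kv}{\sinh^2v}\,dv\ge\frac{c^2}2\Big(\frac{\pi K}2-1\Big).$$

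For the upper bound, let $d(m)$ be the relative entropy of $(\frac{1+m}2,\frac{1-m}2)$ with respect to $(\alpha,\beta)$. Jensen's inequality gives $-\phi(u)\le mu+d(m)$. Since $d(c)=d'(c)=0$ and $d''(m)=1/(1-m^2)$,

$$d(m)\le\frac{(m-c)^2}{2(1-c^2)}\qquad\text{for }|m|\le c.$$

Take $m=c\cos Kv$. By the first integral, every feasible $\xi$ satisfies

$$\int_1^\infty m\,u_\xi\,dz=\frac{\pi c^2}2\int_0^\infty\frac{\xi(s)\sin Ks}{\cosh^2s}\,ds\le\frac{\pi c^2}2.$$

Moreover,

$$\int_1^\infty d(m)\,dz\le\frac{c^2}{2(1-c^2)}\int_0^\infty\frac{(1-\cos Kv)^2}{v^2}\,dv=\frac{c^2}{2(1-c^2)}\cdot\frac{\pi K}2.$$

Adding the last two estimates completes the proof. ∎
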